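# A one-page proof of the Dikranjan–Shakhmatov–Spěvák theorem on rearrangements of infinite products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan, Shakhmatov and Spěvák constructed a separable metrizable group $H$ that contains an $f_\omega$-productive sequence but no unconditionally $f_\omega$-productive sequence. Their proof occupies five sections. We prove the full theorem, for the same group, in about a page, using only free reduction and the Baire category theorem. A separate argument shows that every injective sequence in $H$ has a rearrangement whose product diverges, which answers two of their questions. We also give a short proof of their Cantor set theorem.

## 1. Introduction

Topological groups are Hausdorff, $e$ is the identity, and $0\in\mathbb N$. Following [DSS], a sequence $(h_n)$ in a topological group is *productive* if the partial products $h_0h_1\cdots h_n$ converge in that group. An injective sequence $(h_n)$ is

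* *$f_\omega$-productive* if $(h_n^{z(n)})$ is productive for every $z\in\mathbb Z^{\mathbb N}$;
* *unconditionally $f_\omega$-productive* if $(h_{\varphi(n)})$ is $f_\omega$-productive for every permutation $\varphi$ of $\mathbb N$.

A group with no unconditionally $f_\omega$-productive sequence is called *TAP* [SS]. The two notions above agree in abelian groups. Domínguez and Tarieladze [DT] asked whether, in an arbitrary group, convergence of all subproducts implies convergence of all rearrangements. They also asked whether a TAP group can contain an $f_\omega$-productive sequence. The main construction of [DSS] settles both questions.

Let $F$ be the discrete free group on $x_0,x_1,\dots$, and give $F^{\mathbb N}$ the product topology. Let $H$ be the subgroup of $F^{\mathbb N}$ generated by the elements $g_z$, for $z\in\mathbb Z^{\mathbb N}$, where
$$g_z(i)=x_0^{z(0)}x_1^{z(1)}\cdots x_i^{z(i)}.$$

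**Theorem 1** ([DSS, Theorem 14.1]).

(i) *$H$ is separable and metrizable.*

(ii) *$H$ has a linear topology, that is, its open subgroups form a base at $e$.*

(iii) *$H$ contains an $f_\omega$-productive sequence $(b_n)$.*

(iv) *Some rearrangement of $(b_n)$ is not productive in $H$.*

(v) *$H$ contains no unconditionally $f_\omega$-productive sequence.*

### The previous proof

The only earlier proof I know is in Sections 11–15 of [DSS]. The difficulty lies in (v), for which that proof uses:

* a seminorm counting local extrema, whose subadditivity needs a combinatorial argument;
* a second, infinite family of seminorms measuring exponents;
* two general divergence lemmas, used in three separate cases;
* exponent-sum homomorphisms;
* an inductive "mountain lemma" that controls cancellation.

### What is new

Section 2 proves Theorem 1 without these tools. From [DSS] we keep the group, the idea of detecting divergence by zigzags of indices, and the use of cyclic reduction. There are two changes.

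First, we use a single word length, for which subadditivity is automatic.

Second, one application of Baire's theorem reduces the problem to finitely many elements of $F$ *before any exponents are chosen*. In [DSS], each exponent must withstand cancellation from infinitely many other terms. This is the reason for the extra seminorms and the mountain lemma. With finitely many terms, one large exponent and a count of letters suffice. The Baire argument is the usual uniform boundedness argument, and the count is an elementary instance of Baumslag's "big powers" idea [B].

Section 3, which is not needed for Theorem 1, proves a stronger result in which no exponents are allowed.

**Theorem 2.** *Let $(h_n)$ be a sequence in $H$ with infinitely many terms different from $e$. Then $(h_{\varphi(n)})$ fails to be productive in $H$ for a comeagre set of permutations $\varphi$.*

Together with Theorem 1(iii), this answers Question 15.6 of [DSS] affirmatively in its "productive" form. We make no claim about its Cauchy variant. Theorem 2 also shows that $H$ has no unconditionally $f$-productive sequence for any weight function $f$. In the notation of [DSS] this says $\mathscr P_u(H)=\emptyset$, which was left open at the end of their Section 10. I have not been able to consult Spěvák's later paper [S] on the non-abelian theory, so the claims of novelty are subject to that reservation.

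Section 4 gives an independent short proof of the other principal result of [DSS], the Cantor set theorem.

## 2. Proof of Theorem 1

Let $\pi_i:F\to F$ be the homomorphism that fixes $x_0,\dots,x_i$ and sends the other generators to $e$. Each $g_z$, and hence each $h\in H$, satisfies
$$h(i)=\pi_i(h(T))\qquad\text{for } i\le T. \tag{1}$$
The *depth* of $h\ne e$ is the least $i$ with $h(i)\ne e$.

The *index* of the letter $x_i^{\pm1}$ is $i$. Call a word *monotone* if the indices of its letters are non-decreasing or non-increasing. For $w\in F$, let $\|w\|$ be the least number of monotone words with product $w$. For $g\in F^{\mathbb N}$, put
$$\|g\|=\sup_i\|g(i)\|\le\infty .$$
Clearly $\|gh\|\le\|g\|+\|h\|$ and $\|g^{-1}\|=\|g\|$, and each set $\{g:\|g\|\le k\}$ is closed. Since $\|g_z\|\le1$, the norm is finite on $H$.

A *zigzag* is a sequence of integers $t_1>t_2<t_3>\dots>t_{2r}$.

> **(Z)** If the reduced word of $w$ contains $2r$ letters, not necessarily adjacent, whose indices form a zigzag, then $\|w\|\ge r$.

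Indeed, the reduced word arises by deleting letters from a concatenation of $\|w\|$ monotone words, and each of these supplies at most two terms of the zigzag.

**Parts (i)–(iv).** Properties (i) and (ii) are inherited from $F^{\mathbb N}$. Put $b_n(i)=x_n$ for $i\ge n$ and $b_n(i)=e$ for $i<n$. Each $b_n$ is one of the generators of $H$, and $\prod_n b_n^{z(n)}=g_z\in H$ for every $z$. This proves (iii).

The product $b_1b_0b_3b_2\cdots$ converges in $F^{\mathbb N}$ to an element whose coordinate $2r-1$ is $x_1x_0x_3x_2\cdots x_{2r-1}x_{2r-2}$. By (Z) this element has infinite norm, so it is not in $H$. This proves (iv).

**Part (v).** Suppose that $(h_n)$ is unconditionally $f_\omega$-productive in $H$. Then $h_n\to e$, so for each $i$ only finitely many $h_n(i)$ differ from $e$. In particular, the depths of the nontrivial terms tend to infinity.

*Step 1. There are positive integers $N$ and $r$ such that*
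$$\|h_{n_1}^{z_1}\cdots h_{n_s}^{z_s}\|<r\quad\text{for all $s$, all distinct } n_1,\dots,n_s\ge N \text{ and all } z_1,\dots,z_s\in\mathbb Z. \tag{2}$$

The space $\operatorname{Sym}(\mathbb N)\times\mathbb Z^{\mathbb N}$ is Polish in the topology of pointwise convergence. On it define
$$P(\varphi,z)=\prod_n h_{\varphi(n)}^{z(n)}\in H.$$
This map is continuous, because its $i$-th coordinate is determined by any initial segment of $(\varphi,z)$ that lists the finitely many terms with $h_n(i)\neq e$. The closed sets $\{\|P\|\le k\}$ cover the space. By Baire's theorem, for some $k$ we have $\|P\|\le k$ on all extensions of some finite initial segment.

Let $p\in H$ be the product given by this segment, and let $N$ exceed all the values of $\varphi$ on it. If $q$ is a product as in (2), then $pq$ is the value of $P$ at an extension of the segment: list the factors of $q$ next, and give all remaining terms exponent $0$. Hence $\|q\|\le\|p\|+k$, and (2) holds with $r=\|p\|+k+1$.

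*Step 2. Large powers violate (2).*

Choose $n_1,\dots,n_{2r}\ge N$ so that the depths $t_j$ of the terms $h_{n_j}$ are distinct and form a zigzag. Let $T=\max_j t_j$. Write the reduced word of $a_j=h_{n_j}(T)\neq e$ as $u_jc_ju_j^{-1}$, with $c_j$ cyclically reduced. For $M\ge1$, the reduced word of $a_j^M$ is then $u_jc_j^Mu_j^{-1}$.

If $c_j$ had letters of two different indices, we could form a zigzag in $a_j^{2r}$ by taking one letter from each copy of $c_j$. By (Z), this contradicts (2). So $c_j$ is a nonzero power of one generator $x_t$. By (1), for $i\le T$ the element $h_{n_j}(i)$ is conjugate to $\pi_i(c_j)$, which is nontrivial exactly when $i\ge t$. Thus $t=t_j$.

Now take $M>2\sum_j|u_j|$, where $|u|$ is the number of letters in $u$, and freely reduce
$$a_1^M\cdots a_{2r}^M=u_1\,c_1^M\,u_1^{-1}\;u_2\,c_2^M\,u_2^{-1}\cdots u_{2r}\,c_{2r}^M\,u_{2r}^{-1}.$$
A letter of the block $c_j^M$ cannot cancel against a letter of the same block, which has the same sign. Nor can it cancel against a letter of another block, which has a different index. Fewer than $M$ letters lie outside the blocks, so at least one letter of every block survives.

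The reduced word therefore contains the zigzag $t_1,\dots,t_{2r}$. By (Z), $\|h_{n_1}^M\cdots h_{n_{2r}}^M\|\ge r$, contradicting (2). ∎

## 3. Rearrangement alone suffices: proof of Theorem 2

Powers of the terms are no longer available. Instead we swap adjacent pairs of terms and average, using bookkeeping modelled on the lamps of a wreath product.

Fix $m$, write $\pi=\pi_m$, and call a letter *high* if its index exceeds $m$. In any word, reduced or not, give each occurrence of a high letter the *label* $\pi(v)$, where $v$ is the part of the word before it. For $w\in F$, let $S(w)$ be the set of labels in the reduced word of $w$.

Cancelling an adjacent inverse pair does not change the labels of the other letters. So $S(w)$ is contained in the set of labels of any word representing $w$.

**Lemma.**

(a) *$S(w)$ has at most $\|w\|$ elements.*

(b) *If $\pi(v)=\pi(w)$, then $S(vw^{-1})\subseteq S(v)\cup S(w)$.*

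(c) *If $c\ne e$ and $\pi(c)=e$, there is $s\in F$ such that $\pi(u)s\in S(ucu^{-1})$ for all $u\in F$.*

*Proof.* (a) In a concatenation of monotone words, the high letters of each factor are consecutive, so they share one label.

(b) Concatenate the reduced words of $v$ and $w^{-1}$. The letters of $v$ keep their labels. If $w=w'yw''$ with $y$ high, the corresponding letter $y^{-1}$ has label $\pi(v)\pi(w'')^{-1}=\pi(w')\in S(w)$.

(c) If $s$ works for $c$, then $\pi(v)s$ works for $vcv^{-1}$. So we may assume that $c$ is cyclically reduced. Since $\pi(c)\ne c$, the word $c$ has a high letter. Let $s$ be its label.

Given $u$, put $g=ucu^{-1}$ and $M=2|u|+1$. Reducing $uc^Mu^{-1}$ removes at most $|u|$ letters from each end of $c^M$. The middle copy of $c$ therefore survives, and $\pi(u)s\in S(g^M)$. Since $\pi(g)=e$, all copies of $g$ in the concatenation $gg\cdots g$ carry the same labels. Hence $S(g^M)\subseteq S(g)$. ∎

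*Proof of Theorem 2.* If $h_n\not\to e$, no rearrangement is productive. So assume $h_n\to e$. Then $P(\varphi)=\prod_nh_{\varphi(n)}$ converges in $F^{\mathbb N}$ and, as in Section 2, depends continuously on $\varphi$.

We show that, for every $r\geq1$, every finite injective sequence $\sigma$ in $\mathbb N$ extends to a permutation $\varphi$ with $\|P(\varphi)\|\ge r/2$. The closed sets $\{\|P\|\le k\}$ are then nowhere dense. They cover $P^{-1}(H)$, so the theorem follows.

Among the nontrivial terms not listed by $\sigma$, choose $4r$ with strictly increasing depths. Call them, in this order,
$$y_1,\dots,y_{2r},\quad p_1,\dots,p_r,\quad q_1,\dots,q_r.$$
Let $m$ be the depth of $p_r$, let $T$ be the depth of $q_r$, and put $\pi=\pi_m$. In the formulas below, each term stands for its $T$-th coordinate. By (1), the elements $\pi(y_i)$ are distinct, and
$$\pi(p_j)\ne e,\qquad \pi(q_j)=e\ne q_j.$$

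The commutator $c_j=p_jq_jp_j^{-1}q_j^{-1}$ lies in $\ker\pi$, and it is nontrivial. Otherwise $p_j$ and $q_j$, being commuting elements of a free group, would be powers of one element $v$. As $F$ is torsion-free, $\pi(q_j)=e$ would give $\pi(v)=e$, and hence $\pi(p_j)=e$. Let $s_j$ be the element that part (c) of the Lemma provides for $c_j$.

Successively choose distinct $d_1,\dots,d_r$ from among the $y_i$ so that the elements
$$\ell_j=\pi(A\,d_1p_1\cdots d_{j-1}p_{j-1}\,d_j)\,s_j\qquad(1\le j\le r)$$
are distinct, where $A\in F$ is the product of the terms listed by $\sigma$. This is possible because at step $j$ there are $2r-j+1$ candidates, they give different values of $\ell_j$, and only $j-1$ values are forbidden.

Consider the following $2^r$ permutations. List $\sigma$ first. Then, for $j=1,\dots,r$, list $d_j$ followed by $p_j$ and $q_j$ in either order. Finally, list the remaining terms in their original order. The $T$-th coordinates of the resulting products are
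$$W=A\,d_1E_1\,d_2E_2\cdots d_rE_r\,B,\qquad E_j\in\{p_jq_j,\ q_jp_j\},$$
where $B\in F$ does not depend on the choices.

Suppose that $W$ and $W'$ have $E_j=p_jq_j$ and $E_j=q_jp_j$ respectively, and agree in all other choices. Then $\pi(W)=\pi(W')$, and
$$W(W')^{-1}=uc_ju^{-1},\qquad\text{where } u=A\,d_1E_1\cdots d_{j-1}E_{j-1}\,d_j.$$
Since $\pi(u)s_j=\ell_j$, parts (c) and (b) of the Lemma give $\ell_j\in S(W)\cup S(W')$.

Thus each $\ell_j$ lies in $S(W)$ for at least half of the $2^r$ choices. By averaging, some $S(W)$ has at least $r/2$ elements. By part (a), the corresponding permutation satisfies $\|P(\varphi)\|\ge\|W\|\ge r/2$. ∎

## 4. The Cantor set theorem

The proof of the next theorem in [DSS] separates all $2^{n+1}$ partial products at stage $n$ and quotes a continuity lemma due to Kalton [K]. It is enough to separate one pair of sets at each stage. We include the standard tail argument behind Kalton's lemma, so the proof is self-contained.

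**Theorem 3** ([DSS, Theorem 8.2]). *Let $(a_n)$ be an injective sequence in a topological group $G$ such that $\prod_n a_n^{\varepsilon(n)}$ converges for every $\varepsilon\in\{0,1\}^{\mathbb N}$. Then there is a subsequence $(a_{k_n})$ for which $\lambda(\varepsilon)=\prod_na_{k_n}^{\varepsilon(n)}$ is a homeomorphic embedding of $\{0,1\}^{\mathbb N}$ into $G$.*

*Proof.* Let $Q_N$ be the closure of the set of products $a_{n_1}\cdots a_{n_s}$ with $s\ge0$ and $N\le n_1<\dots<n_s$. These sets decrease with $N$.

Every closed neighbourhood $U$ of $e$ contains some $Q_N$. Otherwise there are infinitely many successive blocks of indices whose products lie outside $U$. Concatenating these blocks gives a subproduct that is not left Cauchy, contrary to the hypothesis.

For $a\ne e$ there is a closed neighbourhood $U$ of $e$ with $aU\cap U=\emptyset$. So we can choose $k_0<k_1<\cdots$ such that
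$$a_{k_n}\neq e\qquad\text{and}\qquad a_{k_n}Q_{k_{n+1}}\cap Q_{k_{n+1}}=\emptyset .$$
For all $\varepsilon$ and $n$,
$$\lambda(\varepsilon)\in a_{k_0}^{\varepsilon(0)}\cdots a_{k_n}^{\varepsilon(n)}\,Q_{k_{n+1}}.$$
If $\varepsilon$ and $\delta$ first differ at $n$, this gives $\lambda(\varepsilon)\ne\lambda(\delta)$. If they agree on $\{0,\dots,n\}$, it gives $\lambda(\varepsilon)^{-1}\lambda(\delta)\in Q_{k_{n+1}}^{-1}Q_{k_{n+1}}$. Hence $\lambda$ is a continuous injection of a compact space into a Hausdorff space, and so is an embedding. ∎
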